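\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A single smile generically completes\\ a stochastic volatility market}
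\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semi-static hedging when all European options of one maturity can be traded at time zero. With finitely many options, Acciaio and Larsson showed that the extreme calibrated martingale measures are dynamically complete models attached to a finite tree, which excludes stochastic volatility. We show that a full smile reverses this picture. In every smooth nondegenerate Markovian stochastic volatility model, a generic calibrated martingale measure, in the sense of total variation, is equivalent to the given model and semi-statically complete: every claim is an $L^p$ limit of semi-static portfolios. The calibration is exact and may include all maturities. Consequently, extremality places no restriction on the nullsets of such a model, completeness does not imply uniqueness of the pricing measure, and private information need not be redundant under extreme measures. Replication holds in the limit only: we also show that it is never exact for all claims.\\[2ex]
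\noindent\textbf{Keywords:} Semi-static completeness; Extreme points; Stochastic volatility; Calibration; Filtration enlargement.\\[1ex]
\noindent\textbf{MSC2020 subject classifications:} 91G20, 60G44, 46A55.
\end{abstract}

\section{Introduction}

Suppose a stock can be traded continuously, while European options are bought or sold at time zero and kept until they expire. Robust price bounds are obtained by optimizing over the martingale measures that reproduce the option prices. Acciaio and Larsson \cite{AL17} proposed to understand this convex set through its extreme points, and for finitely many options they proved three things.
\begin{itemize}
\item The extreme points are the models in which semi-static trading replicates every claim. This extends the theorem of Jacod and Yor \cite{JY77}.
\item If prices are continuous, such a model consists of dynamically complete models attached to a finite tree of events. In particular, no model with an unspanned Brownian factor is extreme.
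\item For an investor who receives finitely many additional signals, the extreme points are models under which the signals reveal nothing new.
\end{itemize}

Since the work of Hobson \cite{Ho98}, however, the standard assumption of robust finance has been that a whole smile is quoted, so that the terminal law of the stock is known. Here much less is understood. The space of semi-static outcomes need not be closed, as shown in \cite{ALS17}, whose authors did not expect the first result above to survive; see also \cite{NWZ23}. What does survive is Douglas's theorem \cite{Do64}: a model is extreme exactly when the semi-static outcomes are dense in $L^1$. Campi and Martini \cite{CM19} use this to study two-period models with countable support. It leaves open what the extreme points look like in continuous time, and whether a realistic model can be among them.

Our main result, Theorem~\ref{T:main}, answers this for Markovian stochastic volatility models with any number of factors. Among the absolutely continuous martingale measures that reproduce the option prices of the given model, those that are equivalent to it and semi-statically complete form a dense $G_\delta$ set in total variation. For instance, one can change the market price of volatility risk in the Heston model so that no European option of any maturity changes its price, no probability changes by more than a prescribed $\eta>0$, and every square integrable claim can be hedged with arbitrarily small mean square error. The hedges use the stock and the options of a single maturity.

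This changes each part of the picture in \cite{AL17}. First, the tree disappears: an extreme model can have the same paths and the same filtration as any model in our class. Second, the classical links between extremality, uniqueness and exact replication break. There is a continuum of mutually equivalent complete models with the same option prices, and none of them replicates all claims exactly; see Corollary~\ref{C:many} and Theorem~\ref{T:exact}. Third, the private information of an informed investor need not be redundant under her extreme measures; see Corollary~\ref{C:informed}.

Let us compare with earlier density results. Non-randomized Skorokhod embeddings are dense among randomized ones \cite{BNS22}, and backward Monge couplings are dense among martingale couplings \cite{NWZ24}. These are statements about weak convergence, and they allow the approximating models to be singular with respect to the given one. For doubly stochastic measures this is unavoidable, since the extreme ones are singular with respect to Lebesgue measure \cite{Li65}; see \cite{Lo82} for other unexpected properties of these measures. The closest result in spirit is that of Kramkov and Pulido \cite{KP19}, who prove density of the measures with the martingale representation property when prices are defined as conditional expectations of given payoffs. In their setting, as in the literature on market completion by options \cite{RT97,DO08}, enough assets are traded dynamically to span the noise. Here only one asset is.

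The proof borrows three ideas. The basic hedge is the robustness estimate for delta hedging from \cite{EJS98}. The use of large drifts to steer volatility appears in \cite{DN18}. To preserve the marginals we split them among several populations whose coefficients average correctly, in the manner of Gy\"ongy's theorem \cite{Gy86} and of the fake diffusions in \cite{Ho13,BLPS24}.

Section~\ref{S:setup} describes the market. Section~\ref{S:main} states the main theorem and reduces it to a perturbation result. Section~\ref{S:exact} deals with uniqueness and exact replication, and Section~\ref{S:informed} with informed investors. Section~\ref{S:ex} contains examples, together with a version without calibration that covers rough volatility. The Appendix contains four technical lemmas and the proof of the perturbation result.

\section{Setup and notation}\label{S:setup}

Fix a horizon $T$ and a filtered probability space $(\Omega,\Fcal,\FF,\PP)$ satisfying the usual conditions. We assume that $L^1(\PP)$ is separable and that $\Fcal=\Fcal_T=\Fcal_{T-}$. Expectations without subscript refer to $\PP$. Let $W=(W^0,W^\perp)$ be an $\FF$-Brownian motion of dimension $1+m$, with $m\ge1$. The filtration may be larger than the one generated by $W$.

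\paragraph{The reference model.}
Let $D=I\times O$, where $I\subseteq\R$ is an open interval and $O\subseteq\R^m$ is open and convex. Points of $D$ are written $x=(s,y)$. The discounted price $S$ and the factor process $Y$ form the state $X=(S,Y)$, which starts at a point of $D$ and solves
\[
dS_t=\sigma(t,X_t)\,dW^0_t,\qquad
dY_t=b(t,X_t)\,dt+a(t,X_t)\,dW^0_t+c(t,X_t)\,dW^\perp_t .
\]
We make the following standing assumption.
\begin{itemize}
\item[(A)] The coefficients are $C^\infty$ on $[0,T]\times D$, $\sigma$ is strictly positive, and $c$ is invertible. From every starting point in $[0,T]\times D$ the solution stays in $D$ up to time $T$. Finally, $\nabla_y\sigma(T,x)\ne0$ for all $x\in D$.
\end{itemize}
The last condition says that volatility really depends on the factors. It need not depend on all of them.

The process $X$ is Markov with respect to $\FF$. We write $P_{r,t}$ for its transition operators and $\pi_t$ for the density of $X_t$, $t>0$. We use two standard consequences of interior parabolic regularity and the strong maximum principle; see \cite{Fr64}.
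\begin{itemize}
\item[(R1)] The map $(r,t,x)\mapsto P_{r,t}(x,\cdot\,)$ is continuous in total variation on $\{r<t\}\times D$. If $\nu$ is a nonzero finite measure on $D$, then $\nu P_{r,t}$ has a density that is smooth and strictly positive on $(r,T]\times D$.
\item[(R2)] For $g\in C_c^\infty(D)$, the function $(r,x)\mapsto P_{r,t}g(x)$ is a classical solution of the backward equation on $[0,t]\times D$. On each compact $K\subset D$ we have $|\nabla P_{r,t}g|\le C_K(t-r)^{-1/2}\|g\|_\infty$.
\end{itemize}
Both remain true if a smooth compactly supported drift is added. By (R1), if $r_n\to r<t$ and $\nu_n\to\nu$ weakly, then
\begin{equation}\label{eq:SF}
\nu_nP_{r_n,t}\to\nu P_{r,t}\quad\text{in total variation.}
\end{equation}

\paragraph{Calibrated martingale measures.}
Let $\Psi$ be any set of bounded claims of the form $\psi(X_t)$, $t\le T$, that contains $g(S_T)$ for every bounded Borel function $g$. Thus $\Psi$ may consist of one smile, of the whole volatility surface, or of all European claims on the state. Put
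\[
\Mcal=\Mcal(\FF)=\big\{\QQ\ll\PP\colon \text{$S$ is a $\QQ$-local martingale and $\EE_\QQ[\psi]=\EE[\psi]$ for all $\psi\in\Psi$}\big\}.
\]
If $S$ is a positive $\PP$-martingale, then it is a true martingale under every $\QQ\in\Mcal$, because $\EE_\QQ[S_T]=S_0$. We identify measures with their densities, and $\|\QQ-\QQ'\|$ denotes the $L^1(\PP)$ distance. For a density $f$ we write $f_t=\EE[f\mid\Fcal_t]$.

A \emph{gain over $[t,t']$} is a stochastic integral $(H\cdot S)_T$ such that $H$ vanishes outside $(t,t']$ and the process $H\cdot S$ is bounded. Its product with a bounded $\Fcal_t$-measurable variable is again a gain. We call $f\in L^1_+(\PP)$ a \emph{martingale density on $[t,T]$} if $\EE[fG]=0$ for all gains $G$ over $[t,T]$. This means that $S$ is a local martingale on $[t,T]$ under the measure $f\PP$. It is enough to test gains of the form
\begin{equation}\label{eq:elem}
G=H(S_{\tau\wedge r'}-S_r),\qquad t\le r<r'\le T,
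\end{equation}
where $\tau$ is the first exit of $S$ after $r$ from a compact interval, and $H\in L^\infty(\Fcal_r)$ vanishes unless $S_r$ lies in that interval. All constraints defining $\Mcal$ are thus given by bounded variables. Hence $\Mcal$ is a closed convex subset of $L^1(\PP)$, and in particular a complete metric space.

\paragraph{Semi-static completeness and extreme points.}
The outcomes of bounded semi-static strategies form the linear space
\[
\Wcal=\{g(S_T)+G\colon \text{$g$ is a bounded Borel function and $G$ is a gain}\}.
\]
Only options of maturity $T$ are used here, whatever the set $\Psi$ is.

\begin{defn}
A measure $\QQ$ is \emph{semi-statically complete} if $\Wcal$ is dense in $L^p(\QQ)$ for every $p\in[1,\infty)$. It is \emph{exactly complete} if every element of $L^2(\QQ)$ equals $g(S_T)+(H\cdot S)_T$, where $g(S_T)\in L^2(\QQ)$ and $H\cdot S$ is a square integrable $\QQ$-martingale.
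\end{defn}

Exact completeness is the direct analog of the notion in \cite{AL17}. For finitely many options the distinction does not arise, since the space of outcomes is then closed. In the first notion one may restrict $g$ to be a finite portfolio of call spreads and cash, by approximation in $L^p$.

A semi-statically complete $\QQ\in\Mcal$ belongs to the set $\ext\Mcal$ of extreme points. Indeed, if $\QQ=\frac12(\QQ^1+\QQ^2)$ with calibrated local martingale measures $\QQ^1$ and $\QQ^2$, then $d\QQ^1/d\QQ-1$ is bounded and orthogonal to $\Wcal$, hence zero. Since $\QQ^1\ll\QQ$ is automatic, $\QQ$ is extreme even when no reference measure is imposed.

\section{Generic completeness}\label{S:main}

\begin{thm}\label{T:main}
Under Assumption~{\rm(A)}, the set
\[
\Mcal^*=\{\QQ\in\Mcal\colon \text{$\QQ\sim\PP$ and $\QQ$ is semi-statically complete}\}
\]
is a dense $G_\delta$ subset of $\Mcal$ in total variation. In particular, $\ext\Mcal$ is dense in $\Mcal$ in total variation.
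\end{thm}

\begin{rem}
Some dependence of $\sigma$ on $y$ is necessary. Without it, $S$ is an autonomous diffusion, every option on $S_T$ is dynamically replicable, and the noise $W^\perp$ remains unspanned under every $\QQ\in\Mcal$.
\end{rem}

The mechanism behind the theorem is as follows. For small $\delta$, the option $\cos(S_T/\delta)$ is almost worthless and almost perfectly replicable, because its payoff is decided in a time of order $\delta^2$, during which volatility hardly moves. Given a claim $\zeta$, we use a bet on the stock to select an event of conditional probability $\varepsilon|\zeta|$. On this event only, we change the model by pushing volatility up or down just before maturity, according to the signs of $\zeta$ and of $\cos(S/\delta)$. This costs little in total variation. But the option detects the push, and a large hedged position in it now pays approximately $\zeta$.

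To keep the calibration, the upward and downward pushes must offset each other. We arrange this for the following class of claims.

\begin{defn}\label{D:bal}
Let $\QQ\in\Mcal$ have density $f$. A claim $\zeta$ with $|\zeta|\le1$ is \emph{$\QQ$-balanced} if there are $t\in(0,T)$, $M<\infty$, a compact $K\subset D$ and $v\in\R^m$ such that
\begin{enumerate}
\item[(i)] $\zeta$ is $\Fcal_t$-measurable and vanishes outside $\{f_t\le M,\ X_t\in K\}$;
\item[(ii)] the law of $(S_t,Y_t+v)$ under $\zeta^+\QQ$ equals the law of $(S_t,Y_t)$ under $\zeta^-\QQ$.
\end{enumerate}
\end{defn}

For $p\ge1$, put
\[
d_p(\zeta,\QQ)=\inf_{\Pi\in\Wcal}\|\zeta-\Pi\|_{L^p(\QQ)}.
\]
The main work lies in the next result, which is proved in Appendix~\ref{app:proof}.

\begin{prop}\label{P:key}
Suppose the density of $\QQ\in\Mcal$ is bounded away from zero, and let $\zeta$ be $\QQ$-balanced. For all $p\ge1$ and $\eta>0$ there is $\QQ'\in\Mcal$ such that
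\[
\|\QQ'-\QQ\|\le\eta,\qquad d_p(\zeta,\QQ')\le\eta,
\]
and $X_r$ has the same law under $\QQ'$ as under $\QQ$ for every $r\le T$.
\end{prop}

Two lemmas lead from the proposition to the theorem.

\begin{lem}\label{L:baire}
Let $\Ncal\ni\PP$ be a closed convex set of probability measures $\QQ\ll\PP$.
\begin{enumerate}
\item[(i)] The semi-statically complete elements of $\Ncal$ form a $G_\delta$ set. The elements equivalent to $\PP$ form a dense $G_\delta$ set.
\item[(ii)] All $\QQ$ in a residual subset of $\Ncal$ have the following property. If $p\in\mathbb N$, $\QQ_n\to\QQ$ in $\Ncal$, $|\zeta_n|\le1$, $\zeta_n\to\zeta$ $\QQ$-a.s., and $d_p(\zeta_n,\QQ_n)\to0$, then $d_p(\zeta,\QQ)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a countable algebra that generates $\Fcal$ up to nullsets, and let $\mathcal D$ consist of its simple functions with rational values. Then $\mathcal D$ is dense in $L^p(\QQ)$ for all $p$ and all $\QQ\ll\PP$. For $\phi\in\mathcal D$, the map $\QQ\mapsto d_p(\phi,\QQ)$ is an infimum of continuous functions, hence upper semicontinuous. The complete measures are the common zeros of these maps for $\phi\in\mathcal D$ and $p\in\mathbb N$, so they form a $G_\delta$ set. The map $f\mapsto\PP(f=0)=\inf_k\EE[e^{-kf}]$ is also upper semicontinuous, and mixing with $\PP$ shows that its zero set is dense. This proves~(i).

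An upper semicontinuous function on a complete metric space is continuous at each point of a residual set. Let $\QQ$ be a point of continuity of all the maps $d_p(\phi,\cdot\,)$. In the situation of (ii),
\[
d_p(\phi,\QQ)=\lim_n d_p(\phi,\QQ_n)\le\lim_n\|\phi-\zeta_n\|_{L^p(\QQ_n)}=\|\phi-\zeta\|_{L^p(\QQ)}.
\]
Hence $d_p(\zeta,\QQ)\le2\|\phi-\zeta\|_{L^p(\QQ)}$ for all $\phi\in\mathcal D$, which gives (ii).
\end{proof}

\begin{lem}\label{L:span}
Let $\QQ\in\Mcal$ and $p>1$. If $d_p(\zeta,\QQ)=0$ for every $\QQ$-balanced $\zeta$, then $\Wcal$ is dense in $L^p(\QQ)$.
\end{lem}

\begin{proof}
Let $Z\in L^{p/(p-1)}(\QQ)$ be orthogonal to $\Wcal$, and hence to all balanced claims. Put $Z_t=\EE_\QQ[Z\mid\Fcal_t]$. We first show that $Z_t$ is $\QQ$-a.s.\ a function of $S_t$, for each $t\in(0,T)$.

If not, there is $\alpha\in\R$ such that $0<\QQ(Z_t>\alpha\mid S_t)<1$ with positive $\QQ$-probability. Let $A^+$ and $A^-$ be the intersections of $\{Z_t>\alpha\}$ and $\{Z_t\le\alpha\}$ with $\{f_t\le M,\,X_t\in K\}$. Let $\varrho^\pm$ be the Lebesgue density of $X_t$ under $\one_{A^\pm}\QQ$. If $M$ and $K$ are large, then
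\[
\iiint\varrho^+(s,y)\,\varrho^-(s,y+v)\,ds\,dy\,dv>0 .
\]
So for some $v$, the function $\lambda(s,y)=\varrho^+(s,y)\wedge\varrho^-(s,y+v)$ has positive integral. The claim
\[
\zeta=\one_{A^+}\frac{\lambda(S_t,Y_t)}{\varrho^+(X_t)}-\one_{A^-}\frac{\lambda(S_t,Y_t-v)}{\varrho^-(X_t)}
\]
is balanced and has mean zero. Therefore $0=\EE_\QQ[Z\zeta]=\EE_\QQ[(Z_t-\alpha)\zeta]>0$, a contradiction.

We may thus write $\sgn Z_t=g_t(S_t)$ with $|g_t|\le1$. Since $g_t(S_T)\in\Wcal$,
\[
\EE_\QQ[|Z_t|]=\EE\big[fZ\,(g_t(S_t)-g_t(S_T))\big].
\]
For every $h\in L^1(\PP)$, the law of $S_t$ under $h\PP$ converges in total variation to that of $S_T$ as $t\uparrow T$. For $h\in L^1(\Fcal_r)$ with $r<T$ this follows from (R1), and such $h$ are dense. Taking $h=fZ$ gives $\EE_\QQ[|Z_t|]\to0$. As $\Fcal_{T-}=\Fcal$, we get $Z=0$, and the Hahn--Banach theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
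Let $\QQ\in\Mcal$ have the property in Lemma~\ref{L:baire}(ii), let $f$ be its density, and let $\zeta$ be $\QQ$-balanced with associated time $t$. For $\beta\in(0,1)$ put
\[
f^\beta=(1-\beta)f+\beta,\qquad \zeta^\beta=\zeta\,(1-\beta)f_t/f^\beta_t .
\]
Then $f^\beta\PP\in\Mcal$, the claim $\zeta^\beta$ is balanced for this measure, and $\zeta^\beta\to\zeta$ $\QQ$-a.s.\ as $\beta\to0$. Proposition~\ref{P:key} with $\eta=\beta$ gives measures $\QQ_\beta\to\QQ$ in $\Mcal$ such that $d_p(\zeta^\beta,\QQ_\beta)\le\beta$. Hence $d_p(\zeta,\QQ)=0$ for all $p\in\mathbb N$, and $\QQ$ is semi-statically complete by Lemma~\ref{L:span}. The result now follows from Lemma~\ref{L:baire}(i) and Baire's theorem.
\end{proof}

\section{Uniqueness and exact replication}\label{S:exact}

In a market without static options, a complete model is the only martingale measure in its equivalence class, and each claim has one price. Both statements fail here.

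\begin{cor}\label{C:many}
The set $\Mcal^*$ contains a continuum of measures, all equivalent and all assigning the same prices to $\Psi$. For every bounded claim $\Phi$, the numbers $\EE_\QQ[\Phi]$ with $\QQ\in\Mcal^*$ are dense in the interval $\{\EE_\QQ[\Phi]\colon\QQ\in\Mcal\}$. In particular,
\[
\sup_{\QQ\in\Mcal}\EE_\QQ[\Phi]=\sup_{\QQ\in\ext\Mcal}\EE_\QQ[\Phi]=\sup_{\QQ\in\Mcal^*}\EE_\QQ[\Phi].
\]
\end{cor}

\begin{proof}
The statements about $\Phi$ follow from density in total variation. For the first statement it suffices to show that $\Mcal\neq\{\PP\}$. The convex set $\Mcal$ then has no isolated points, so a dense $G_\delta$ subset has the cardinality of the continuum.

Fix $t\in(0,T)$, let $A=\{S_{t/2}>S_0\}$, and put $h=\one_A-\PP(A\mid X_t)$. This variable is nonzero, because $(X_{t/2},X_t)$ has a positive density. Let $B$ be a component of $W^\perp$ and set $Z=h\sgn(B_T-B_t)$. Then $Z$ is a stochastic integral with respect to $B$, so it is orthogonal to all gains. It is orthogonal to $\psi(X_r)$ for $r\le t$ because $\EE[Z\mid\Fcal_t]=0$. It is orthogonal to $\psi(X_r)$ for $r>t$ by the Markov property, because $\EE[h\mid X_t]=0$. Hence $(1\pm Z)\PP\in\Mcal$.
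\end{proof}

The same $Z$ shows that a measure whose density is bounded away from zero is never extreme. So the densities in $\Mcal^*$ are strictly positive but have essential infimum zero.

We next confirm the expectation of \cite{ALS17} that the exact form of the semi-static Jacod--Yor theorem does not extend to a full smile. In the present models it fails at every extreme point.

\begin{thm}\label{T:exact}
No $\QQ\in\Mcal$ is exactly complete.
\end{thm}

\begin{proof}
Suppose $\QQ$, with density $f$, is exactly complete. By the open mapping theorem there is $C$ such that every $\Phi\in L^2(\QQ)$ has a representation with $\|g(S_T)\|_{L^2(\QQ)}\le C\|\Phi\|_{L^2(\QQ)}$.

Let $B$ be the $\QQ$-local martingale part of a component of $W^\perp$. It is a $\QQ$-Brownian motion with $\langle B,S\rangle=0$. Fix $t<T$, let $\tau_n$ be the minimum of $t+1/n$ and the first time after $t$ at which $|B-B_t|=n^{-1/2}$, and put $Z_n=\sqrt n(B_{\tau_n}-B_t)$. Then $|Z_n|\le1$, and $\|Z_n\|_{L^2(\QQ)}=c_0>0$ does not depend on $n$. Represent $Z_n$ semi-statically and multiply by $Z_n$. The dynamic part drops out, and we get
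\begin{equation}\label{eq:lower}
c_0\le C\,\big\|\EE_\QQ[Z_n\mid S_T]\big\|_{L^2(\QQ)}.
\end{equation}

On the other hand, for $|g|\le1$ and $t+1/n<r<T$,
\[
\big|\EE_\QQ[Z_ng(S_T)]\big|\le\EE[|f-f_r|]+\big|\EE_\QQ[Z_nP_{r,T}g(X_r)]\big| .
\]
By (R1) and the Arzel\`a--Ascoli theorem, the variables $P_{r,T}g(X_r)$ with $|g|\le1$ form a totally bounded subset of $L^1(\QQ)$. By right-continuity of the filtration, $\EE_\QQ[Z_nH]\to0$ for each $H\in L^1(\QQ)$. So the last term tends to zero uniformly in $g$. Letting $r\uparrow T$ shows that $\EE_\QQ[Z_n\mid S_T]\to0$ in $L^1(\QQ)$. These variables are bounded by one, so this contradicts \eqref{eq:lower}.
\end{proof}

\section{Pricing by informed investors}\label{S:informed}

Let $\FF$ now be the augmented filtration of $W$. Let $\GG$ be the smallest filtration satisfying the usual conditions that contains $\FF$ and makes finitely many single-jump processes $L_i\one_{\{\tau_i\le t\}}$ adapted. The case $\tau_i=0$ is an initial enlargement. With finitely many options and bounded nonnegative $L_i$, Theorem~5.1 of \cite{AL17} shows that $\FF$ and $\GG$ coincide under every extreme point of $\Mcal(\GG)$. With a full smile the typical extreme point behaves in the opposite way.

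\begin{cor}\label{C:informed}
Suppose the family $(L_i,\tau_i)$ is independent of $W$, that $\PP(\tau_i=T)=0$ for all $i$, and that $\GG\ne\FF$. Then all $\QQ$ in a dense $G_\delta$ subset of $\Mcal(\GG)$ are semi-statically complete for the informed investor, are extreme points of $\Mcal(\GG)$, and are such that $\FF$ and $\GG$ do not coincide under $\QQ$.
\end{cor}

\begin{proof}
The process $W$ is a $\GG$-Brownian motion, and $\mathcal G_T=\mathcal G_{T-}$. So Theorem~\ref{T:main} applies in $\GG$. The measures it provides have the same nullsets as $\PP$.
\end{proof}

Under these measures the informed investor can hedge, to any precision, even a claim written on her private signal, although no traded security refers to it.

\begin{rem}
For an initial enlargement by a variable $L$, it is enough that the conditional law of $L$ given $\Fcal_T$ be equivalent to its law. There is then an equivalent measure that agrees with $\PP$ on $\Fcal_T$ and makes $L$ independent of $\Fcal_T$; see \cite{AIS98}. Replacing $\PP$ by this measure does not change $\Mcal(\GG)$.
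\end{rem}

\section{Examples}\label{S:ex}

\begin{exa}[Heston model]
Let $D=(0,\infty)^2$ and
\[
dS=S\sqrt Y\,dW^0,\qquad dY=k(\bar y-Y)\,dt+\xi\sqrt Y\big(\rho\,dW^0+\sqrt{1-\rho^2}\,dW^\perp\big),
\]
where $k,\bar y,\xi>0$, $|\rho|<1$ and $2k\bar y\ge\xi^2$. Then (A) holds. If $\FF$ is generated by $W$, it is also generated by $S$. Thus the Heston law is a limit, in total variation, of equivalent laws that have the same marginals at all times and are extreme among \emph{all} continuous martingale laws with that terminal marginal.
\end{exa}

\begin{exa}[Other factor models]
Assumption (A) also holds for the Hull--White model and for multi-factor Bergomi models with nondegenerate correlation matrix. It holds for local-stochastic volatility models with a smooth positive leverage function, provided they do not explode. No condition on the range of the volatility is needed; it may be confined to an arbitrarily short interval.
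\end{exa}

The Markov property was needed in order to keep option prices fixed. Without that requirement a short argument applies to a much larger class of models.

\begin{thm}\label{T:rough}
Drop Assumption~{\rm(A)}, and let $S$ be any continuous local martingale with $d\langle S\rangle_t=\sigma_t^2dt$, where $\sigma$ is adapted, continuous and strictly positive. Suppose that for each stopping time $\tau\le T$ there are martingale densities $\ell_k$ on $[\tau,T]$ with $\EE[\ell_k\mid\Fcal_\tau]=1$ and
\[
\EE\big[\ell_k\,(1\wedge|S_T-S_\tau|)\mid\Fcal_\tau\big]\to0\quad\text{in probability.}
\]
Then the semi-statically complete equivalent measures form a dense $G_\delta$ subset of the set of all local martingale measures $\QQ\ll\PP$.
\end{thm}

\begin{proof}
Fix such a $\QQ$ with density $f$, an event $A\in\Fcal_t$ with $t<T$, and $p\in\mathbb N$. By Lemma~\ref{L:baire}, it suffices to find for each $\varepsilon\in(0,1)$ a local martingale measure $\QQ'\ll\PP$ with $\|\QQ'-\QQ\|\le4\varepsilon$ and $d_p(\one_A,\QQ')\le2\varepsilon$.

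Lemma~\ref{L:bet} gives $t_0<T$, an event $E\in\Fcal_{t_0}$ and a gain $N$ over $[t,t_0]$ such that
\[
\|\one_E-\varepsilon\one_A-N\|_{L^p(\QQ)}\le\varepsilon^2 .
\]
In particular, $\QQ(E)\le2\varepsilon$. Let $\tau$ be the first time after $t_0$ at which $\cos(S/\delta)=1$, capped at $T$. Then $\QQ(\tau=T)\to0$ as $\delta\to0$. Let $\QQ'$ have density $f\one_{E^c}+f_\tau\one_E\ell_k$. It is a local martingale measure that agrees with $\QQ$ on $\Fcal_\tau$, and $\|\QQ'-\QQ\|\le4\varepsilon$.

Let $G$ be the gain over $[T-\delta,T]$ from Lemma~\ref{L:osc}, with $\lambda=1/\delta$ and $V=\sigma_{T-\delta}^2$. Letting $k\to\infty$ and then $\delta\to0$, we get
\[
\|\cos(S_T/\delta)-\one_E-\one_{E^c}G\|_{L^p(\QQ')}\to0 .
\]
So for suitable $\delta$ and $k$ we have $d_p(\varepsilon\one_A,\QQ')\le2\varepsilon^2$.
\end{proof}

\begin{exa}[Rough Bergomi model]
Let $dS=S\sqrt V\,dW^0$ and
\[
V_t=\xi(t)\exp\Big(\int_0^t\nu(t-r)^{H-1/2}\big(\rho\,dW^0_r+\sqrt{1-\rho^2}\,dW^\perp_r\big)\Big),
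\]
with $\xi$ continuous and positive, $\nu>0$, $0<H<1$ and $|\rho|<1$. Let $\ell_k$ give $W^\perp$ the drift $-k$ after $\tau$. This multiplies $V_t$ by $\exp(-c\,k(t-\tau)^{H+1/2})$ for $t>\tau$, with a constant $c>0$. By dominated convergence, $\int_\tau^TV_t\,dt$ tends to zero in conditional probability. Hence Theorem~\ref{T:rough} applies.
\end{exa}

\appendix

\section{Technical lemmas}

The first two lemmas use only that $S$ is a continuous local martingale with a continuous, strictly positive volatility $\sigma_t$. In the Markovian model, $\sigma_t=\sigma(t,X_t)$.

\begin{lem}\label{L:osc}
Let $r<r'\le T$ and $\lambda>0$, and let $V>0$ be $\Fcal_r$-measurable. There is a gain $G$ over $[r,r']$ such that
\[
\big|\cos(\lambda S_{r'})-e^{-\lambda^2V(r'-r)/2}\cos(\lambda S_r)-G\big|\le3\omega,
\qquad \omega=1\wedge\sup_{r\le t\le r'}\big|\sigma_t^2/V-1\big| .
\]
\end{lem}

\begin{proof}
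Put $C_t=e^{-\lambda^2V(r'-t)/2}\cos(\lambda S_t)$. By It\^o's formula, $C_t-C_r$ is the sum of an integral with respect to $S$ and of $\int_r^t\frac12\lambda^2(V-\sigma_u^2)C_u\,du$. The latter is at most $\sup_{[r,t]}|\sigma^2/V-1|$ in absolute value. Let $G$ be the stochastic integral, stopped when $|\sigma^2/V-1|\ge1$ for the first time. It is bounded by $3$. If no stopping occurs, the error is at most $\omega$. Otherwise $\omega=1$ and the error is at most $3$.
\end{proof}

\begin{lem}\label{L:bet}
Let $t<T$, and let $\alpha$ be $\Fcal_t$-measurable with values in $[0,1]$. For all large $k$ there are an event $E_k\in\Fcal_{t+1/k}$ contained in $\{\alpha>0\}$ and a gain $N_k$ over $[t,t+1/k]$ such that $|N_k|\le1$ and $\one_{E_k}-\alpha-N_k\to0$ in probability. In particular, $\EE[h\one_{E_k}]\to\EE[h\alpha]$ for all $h\in L^1(\Fcal_t)$.
\end{lem}

\begin{proof}
Let $\tau$ be the first time from $t$ on at which $(S-S_t)/\varrho$ equals $1-\alpha$ or $-\alpha$. Since $S$ is not constant on any interval, we can choose $\varrho>0$ so that $\PP(\tau>t+1/k)\le1/k$. Put $N_k=(S_{\tau\wedge(t+1/k)}-S_t)/\varrho$ and $E_k=\{N_k=1-\alpha\}$. Then $\one_{E_k}=\alpha+N_k$ on $\{\tau\le t+1/k\}$.
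\end{proof}

We return to Assumption (A). A \emph{drift} on $[t_0,T]$ is a bounded Borel map $u\colon[t_0,T]\times D\to\R^m$ that vanishes for $x$ outside a compact set. Let $\Ecal(u)$ be the terminal value of the stochastic exponential of $\int_{t_0}^\cdot(c^{-1}u)(r,X_r)\cdot dW^\perp_r$. If $h\in L^1_+(\Fcal_{t_0})$, then by Girsanov's theorem $h\Ecal(u)$ is a martingale density on $[t_0,T]$, and under it $Y$ acquires the additional drift $u$.

\begin{lem}\label{L:push}
Let $t_0>0$, $h\in L^1_+(\Fcal_{t_0})$ and $U\in C_c^\infty(D;\R^m)$. Let $u=U/\Delta$ on $J=[t_0,t_0+\Delta]$ and $u=0$ afterwards. Denote by $\rho_r$ and $\rho^u_r$ the densities of $X_r$ under $h\PP$ and $h\Ecal(u)\PP$.
\begin{enumerate}
\item[(i)] If $\rho_{t_0}\le\gamma\pi_{t_0}$, and $|\dv_y(U\pi_r)|\le\Lambda\pi_r$ for $r\in J$, then $\rho^u_r\le\gamma e^\Lambda\pi_r$ for all $r\ge t_0$.
\item[(ii)] If $\rho$ is smooth on $J\times D$, then $\|\rho^u_r-\rho_r\|_1\le\sup_{r'\in J}\|\dv_y(U\rho_{r'})\|_1$ for $r\in J$.
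\end{enumerate}
\end{lem}

\begin{proof}
Fix $r_1\in J$ and $g\in C_c^\infty(D)$. Let $\varphi(r,x)$ be the expectation of $g(X_{r_1})$ for the diffusion with additional drift $u$, started at $(r,x)$. Then $\int g\rho^u_{r_1}=\int\varphi(t_0,\cdot\,)\rho_{t_0}$. By (R2), the process $\varphi(r,X_r)+\int_{t_0}^ru\cdot\nabla_y\varphi$ is a bounded $\PP$-martingale on $[t_0,r_1]$. If $\rho$ is smooth, integration by parts gives
\[
\frac{d}{dr}\int\varphi(r,\cdot\,)\rho_r=\frac1\Delta\int\varphi(r,\cdot\,)\dv_y(U\rho_r).
\]
Since $|\varphi|\le\|g\|_\infty$, this proves (ii). For (i), take $g\ge0$ and apply the identity with $\pi$ in place of $\rho$. Gronwall's inequality yields $\int\varphi(t_0,\cdot\,)\pi_{t_0}\le e^\Lambda\int g\pi_{r_1}$. This proves (i) on $J$, and the bound is preserved by the original dynamics afterwards.
\end{proof}

The last lemma says that a third population can absorb the effect of two others on the marginals.

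\begin{lem}\label{L:res}
Let $t_0>0$ and $\beta>0$. Let $h^+,h^-,h^0\in L^1_+(\Fcal_{t_0})$ satisfy $\EE[h^++h^-+h^0\mid X_{t_0}]=\beta$. Let $u^\pm$ be drifts, and let $\rho^\pm_r$ be the density of $X_r$ under $h^\pm\Ecal(u^\pm)\PP$. Assume that $\rho^+_r+\rho^-_r\le\beta\pi_r/2$ for all $r\ge t_0$, and define
\[
\rho^0=\beta\pi-\rho^+-\rho^-,\qquad u^0=-\frac{u^+\rho^++u^-\rho^-}{\rho^0}.
\]
Then $u^0$ is a drift, and $X_r$ has density $\rho^0_r$ under $h^0\Ecal(u^0)\PP$ for all $r\ge t_0$.
\end{lem}

\begin{proof}
Since $\rho^++\rho^-\le\rho^0$, the map $u^0$ is a drift. Let $\mu^i_r$ be the law of $X_r$ under $h^i\Ecal(u^i)\PP$, for $i\in\{+,-,0\}$. For $g\in C^\infty_c(D)$, It\^o's formula gives
\[
\mu^i_{r_1}(g)=\mu^i_{t_0}(P_{t_0,r_1}g)+\int_{t_0}^{r_1}\mu^i_r\big(u^i\cdot\nabla_yP_{r,r_1}g\big)\,dr .
\]
Sum over $i$, and use that $\sum_i\mu^i_{t_0}=\beta\pi_{t_0}\,dx$ and $\sum_iu^i\rho^i=0$. For $\nu_r=\mu^0_r-\rho^0_r\,dx$ we obtain
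\[
\nu_{r_1}(g)=\int_{t_0}^{r_1}\nu_r\big(u^0\cdot\nabla_yP_{r,r_1}g\big)\,dr .
\]
By (R2), the total variation norms satisfy $\|\nu_{r_1}\|\le C\int_{t_0}^{r_1}(r_1-r)^{-1/2}\|\nu_r\|\,dr$. They are bounded, so they vanish.
\end{proof}

\section{Proof of Proposition~\ref{P:key}}\label{app:proof}

Let $f$ be the density of $\QQ$, and let $t,M,K,v$ be as in Definition~\ref{D:bal}. Since $D$ is convex, we may take $K$ convex. Choose $\beta\in(0,\eta/4]$ with $f\ge2\beta$. Choose $U\in C_c^\infty(D;\R^m)$ equal to $v$ in a neighborhood of $K$, and $\Lambda$ such that $|\dv_y(U\pi_r)|\le\Lambda\pi_r$ for $r\in[t,T]$. Fix $\varepsilon\in(0,1/4]$ and then $\theta>0$ so small that
\begin{equation}\label{eq:const}
\gamma:=2\varepsilon(M+1)\le\tfrac18e^{-\Lambda}\beta,\qquad 16\,\theta^{1/p}\le\varepsilon\eta .
\end{equation}
Four further parameters $n,\kappa,\delta,\Delta$ will be chosen, in this order.

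\paragraph{Step 1: a rare event.}
We claim that there are times $t_n\downarrow t$, events $E_n\in\Fcal_{t_n}$, and gains $N_n$ over $[t,t_n]$ with $|N_n|\le1$, such that
\begin{gather}
\one_{E_n}-\varepsilon|\zeta|-N_n\to0\quad\text{in probability},\label{eq:bet1}\\
E_n\subseteq\{\zeta\ne0,\ f_{t_n}\le M+1\},\qquad \PP(E_n\mid X_{t_n})\le2\varepsilon.\label{eq:bet2}
\end{gather}

Take any $t_n\downarrow t$, and let $E'_k$ be the events of Lemma~\ref{L:bet} for $\alpha=\varepsilon|\zeta|$. The law of $X_{t+1/k}$ under $\one_{E'_k}\PP$ converges weakly to the law of $X_t$ under $\alpha\PP$. By \eqref{eq:SF}, for fixed $n$,
\[
\PP(E'_k\mid X_{t_n})\to\EE[\alpha\mid X_{t_n}]\le\varepsilon\quad\text{in $L^1$ as $k\to\infty$.}
\]
Choose $k\ge n$ such that $t+1/k<t_n$ and $\PP(E'_k\mid X_{t_n})\le2\varepsilon$ with probability at least $1-1/n$. Let $E_n$ be the part of $E'_k$ on which this inequality and $f_{t_n}\le M+1$ both hold. Since $f_{t_n}\to f_t\le M$ on $\{\zeta\ne0\}$, the part removed has vanishing probability. This proves the claim.

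\paragraph{Step 2: the new measure.}
Write $t_0=t_n$, $E=E_n$ and $N=N_n$. Let $\mathcal X=\sigma(X_r\colon t_0\le r\le T)$, and define
\[
e=\frac{\one_{E^c}}{\PP(E^c\mid X_{t_0})},\qquad R=\EE[f\one_E\mid\mathcal X],\qquad q=\EE[f\one_E\mid X_{t_0}].
\]
By \eqref{eq:bet2}, we have $e\le2$ and $q\le\gamma\le\beta$. The Markov property gives $\EE[e\mid\mathcal X]=1$ and $\EE[R\mid\Fcal_{t_0}]=q$.

The variable $R$ is a martingale density on $[t_0,T]$. To see this, consider a gain $G$ as in \eqref{eq:elem} with $r\ge t_0$. By the Markov property at time $r$, the variable $\EE[H\mid\mathcal X]$ is $\Fcal_r$-measurable. So $\EE[G\mid\mathcal X]$ is again a gain over $[t_0,T]$, and $\EE[RG]=\EE[f\one_E\EE[G\mid\mathcal X]]=0$.

Now put
\[
f^*=f\one_{E^c}-\beta e+eR,\qquad h^\pm=f_{t_0}\one_{E\cap\{\pm\zeta>0\}},\qquad h^0=e(\beta-q).
\]
Since $f\ge2\beta$, the variable $f^*$ is nonnegative. It is a martingale density on $[t_0,T]$, and
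\begin{equation}\label{eq:split}
\EE[f^*\mid\Fcal_{t_0}]+h^++h^-+h^0=f_{t_0},\qquad \EE[f^*\mid\mathcal X]=\EE[f\mid\mathcal X]-\beta .
\end{equation}
Moreover, $\EE[h^++h^-+h^0\mid X_{t_0}]=\beta$, and both $f^*$ and $h^0$ vanish on $E$.

In Step~3 we choose drifts $u^\pm$ that satisfy the hypothesis of Lemma~\ref{L:res}. With $u^0$ as in that lemma, define $\QQ'=f'\PP$ by
\[
f'=f^*+f^++f^-+f^0,\qquad f^i=h^i\Ecal(u^i).
\]
By the first identity in \eqref{eq:split}, $\QQ'$ agrees with $\QQ$ on $\Fcal_{t_0}$. All four summands are martingale densities on $[t_0,T]$, so $\QQ'$ is a local martingale measure. By Lemma~\ref{L:res}, the density of $X_r$ under $f^++f^-+f^0$ is $\beta\pi_r$ for $r\ge t_0$. Together with the second identity in \eqref{eq:split}, this shows that $X_r$ has the same law under $\QQ'$ and $\QQ$ for every $r$. Thus $\QQ'\in\Mcal$. Finally,
\[
\|\QQ'-\QQ\|\le\EE[f\one_E]+\beta+\EE[eR]+\beta\le2\gamma+2\beta\le\eta .
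\]

\paragraph{Step 3: the drifts.}
The drifts act during two short periods. The first one moves the population $h^+$ onto the population $h^-$: on $[t_0,t_0+1/n]$ we set $u^+=nU$ and $u^-=0$. Let $\bar\rho^\pm$ be the densities of $X$ that result if no further drift is applied. Lemma~\ref{L:push}(i) gives $\bar\rho^\pm\le\gamma e^\Lambda\pi$.

As $n\to\infty$, it follows from \eqref{eq:bet1} that the law of $X_{t_0}$ under $h^\pm\PP$ converges weakly to $\varepsilon$ times the law of $X_t$ under $\zeta^\pm\QQ$. On $\{\zeta>0\}$, the segment from $X_t$ to $X_t+(0,v)$ lies in $K$ almost surely. While $X$ stays near $K$, the process $X_r-n(r-t_0)(0,v)$ has bounded coefficients under $f^+$. Hence the increment of $X$ over the first period tends to $(0,v)$ in measure under $f^+$, and to zero under $f^-$. Because $\zeta$ is balanced, the two laws of $X_{t_0+1/n}$ have the same weak limit.

Put $T'=(t+T)/2$. By \eqref{eq:SF} and \eqref{eq:bet1}, we can now fix $n$ such that $t_0+1/n<T'$ and
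\begin{equation}\label{eq:n}
\|\bar\rho^+_r-\bar\rho^-_r\|_1\le\theta\quad\text{for $r\in[T',T]$},\qquad
\EE_\QQ\big[\,|\one_E-\varepsilon|\zeta|-N|^p\big]\le\theta .
\end{equation}

For the second period, choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\int(1-\chi)\bar\rho^\pm_r\le\theta$ for $r\in[T',T]$. Define
\[
\Theta(x)=e^{-\sigma(T,x)^2/2},\qquad U_0=\chi\,\frac{\nabla_y\Theta}{|\nabla_y\Theta|^2}.
\]
By (A), $U_0$ is smooth. Fix $\kappa>0$ so small that, for $r\in[T',T]$,
\[
\kappa\,|\dv_y(U_0\pi_r)|\le(\log2)\,\pi_r,\qquad \kappa\,\|\dv_y(U_0\bar\rho^\pm_r)\|_1\le\theta .
\]
For small $\delta>0$ and $0<\Delta\le\delta^2$, put $t_2=T-\delta^2$ and $t_1=t_2-\Delta$, and set
\[
u^\pm(r,x)=\pm\frac\kappa\Delta\cos(s/\delta)\,U_0(x)\qquad\text{for $r\in[t_1,t_2]$.}
\]
At all other times both drifts vanish.

The factor $\cos(s/\delta)$ does not depend on $y$, so the bounds in Lemma~\ref{L:push} are uniform in $\delta$ and $\Delta$. Part (i) gives $\rho^\pm\le2\gamma e^\Lambda\pi$. By \eqref{eq:const}, the hypothesis of Lemma~\ref{L:res} is therefore satisfied. Part (ii) gives
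\begin{equation}\label{eq:close}
\|\rho^+_r-\rho^-_r\|_1\le3\theta,\qquad \int(1-\chi)\rho^\pm_r\le2\theta,\qquad r\in[t_1,t_2].
\end{equation}

\paragraph{Step 4: the effect of the second period.}
Put
\[
\Gamma(x)=\cos(s/\delta)\,\Theta(x),\qquad \xi=\sgn(\zeta)\one_E,\qquad
J=\Gamma(X_{t_2})-\Gamma(X_{t_1})-\kappa\,\xi\cos^2(S_{t_1}/\delta).
\]
We claim that, for fixed $\delta$,
\begin{equation}\label{eq:J}
\limsup_{\Delta\to0}\EE_{\QQ'}[|J|^p]\le7\,\theta\,\kappa^p .
\end{equation}

The density $f^*$ does not depend on $\Delta$ and vanishes on $E$. Its contribution therefore tends to zero by continuity of $X$. For the other three densities we use that, for any bounded smooth function $\Phi$,
\begin{equation}\label{eq:ito}
\sup_{r\in[t_1,t_2]}\EE\Big[f^i\,\Big|\Phi(X_r)-\Phi(X_{t_1})-\int_{t_1}^ru^i\cdot\nabla_y\Phi\Big|\Big]\to0\qquad\text{as $\Delta\to0$.}
\end{equation}
If $\Phi$ has compact support, this is It\^o's formula. In general, multiply $\Phi$ by a cutoff that equals one on a large compact neighborhood of the support of $\chi$. The integral does not change, and the other terms change arbitrarily little because $\rho^i\le\beta\pi$.

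Let $A^i=\int_{t_1}^{t_2}u^i\cdot\nabla_y\Gamma$. We have
\[
u^\pm\cdot\nabla_y\Gamma=\pm\frac\kappa\Delta\cos^2(s/\delta)\,\chi,\qquad
|u^0\cdot\nabla_y\Gamma|\le\frac\kappa\Delta\,\frac{|\rho^+-\rho^-|}{\rho^0}\le\frac\kappa\Delta .
\]
So $|A^i|\le\kappa$. By \eqref{eq:ito} and boundedness, we may replace $\Gamma(X_{t_2})-\Gamma(X_{t_1})$ by $A^i$ under $f^i$ when proving \eqref{eq:J}.

Under $f^0$ we have $\xi=0$, and \eqref{eq:close} gives
\[
\EE[f^0|A^0|^p]\le\kappa^{p-1}\EE[f^0|A^0|]\le3\theta\kappa^p .
\]
Under $f^\pm$ we have $\xi=\pm1$. By \eqref{eq:ito} with $\Phi=\cos^2(s/\delta)$, we may replace $\cos^2(S_r/\delta)$ by $\cos^2(S_{t_1}/\delta)$ inside $A^\pm$. The remaining discrepancy is at most $\frac\kappa\Delta\int_{t_1}^{t_2}(1-\chi(X_r))\,dr$. By \eqref{eq:close}, its $p$th moment under $f^\pm$ is at most $2\theta\kappa^p$. Adding the three contributions proves \eqref{eq:J}.

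\paragraph{Step 5: the hedge.}
Write $A\approx B$ if there are gains $G$, depending on $\delta$ and $\Delta$, such that $\|A-B-G\|_{L^p(\QQ')}\to0$ as $\delta\to0$, uniformly in $\Delta\le\delta^2$.

Apply Lemma~\ref{L:osc} on $[t_2,T]$ with $\lambda=1/\delta$ and $V=\sigma(T,X_{t_2})^2$. Its error term $\omega$ is a function of the path of $X$ after $t_2$, and it tends to zero almost surely. After $t_2$, the three populations $f^i$ follow the original dynamics, starting from the total density $\beta\pi_{t_2}$. Hence $\EE_{\QQ'}[\omega^p]=\EE[(f^*+\beta)\omega^p]\to0$, and
\[
\cos(S_T/\delta)\approx\Gamma(X_{t_2}).
\]

Next, apply Lemma~\ref{L:osc} on $[r,t_1]$, where $r=t_1-\delta$, with $\lambda\in\{1/\delta,2/\delta\}$ and $V=\sigma(T,X_r)^2$. Both $\omega$ and $e^{-\lambda^2V\delta/2}$ tend to zero almost surely. On $\Fcal_{t_1}$, the measure $\QQ'$ agrees with a measure that does not depend on $\delta$ or $\Delta$, namely the one obtained by omitting the second period. Since $\Theta(X_r)$ and $\xi$ are bounded and $\Fcal_r$-measurable, dominated convergence gives
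\[
\Gamma(X_{t_1})\approx\Theta(X_r)\cos(S_{t_1}/\delta)\approx0,\qquad \xi\cos(2S_{t_1}/\delta)\approx0 .
\]
Using $2\cos^2z=1+\cos2z$ and the definition of $J$, we conclude that
\[
\cos(S_T/\delta)\approx\frac\kappa2\,\xi+J .
\]

By \eqref{eq:n}, the variable $\xi$ differs from $\varepsilon\zeta+\sgn(\zeta)N$ by at most $\theta^{1/p}$ in $L^p(\QQ')$, and $\sgn(\zeta)N$ is a gain. Choose first $\delta$ and then $\Delta$ small. In view of \eqref{eq:J} and \eqref{eq:const}, there is then a gain $G$ with
\[
\Big\|\zeta-\frac2{\varepsilon\kappa}\cos(S_T/\delta)-G\Big\|_{L^p(\QQ')}\le\frac{16\,\theta^{1/p}}\varepsilon\le\eta .
\]
Thus $d_p(\zeta,\QQ')\le\eta$, which completes the proof.\qed

\end{document}
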